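# Closed trails through prescribed vertices of subdivided graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph with two edge-disjoint spanning trees has a spanning closed trail, but this can fail once its edges are subdivided. We show that any number of subdividing vertices can still be visited, provided they are joined to later parts of the subdivision by edge-disjoint paths. These vertices may have degree three. The proof is algebraic, and it gives sufficient conditions for cycles through prescribed vertices in cubic graphs and for Hamilton cycles in line graphs. It does not settle Bondy's conjecture on cyclically 4-edge-connected cubic graphs, which motivated it.

## 1. Introduction

Liu, Yu and Zhang [7] proved that 3-connected cubic graphs of order $n$ have circumference $\Omega(n^{0.8})$. By a construction of Bondy and Simonovits [2], the exponent cannot exceed $\log_9 8$. Bondy conjectured that cyclic 4-edge-connectivity forces a linear bound (see [8]).

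A standard approach to such questions, used by Bilinski, Jackson, Ma and Yu [1], is to look for closed trails. Two edge-disjoint spanning trees give a spanning closed trail (Jaeger [5]), and even a connected spanning subgraph with any prescribed even set of odd vertices (Catlin [3]). Vertices of degree three are the obstacle, since they supply too few edges for two trees. Kaiser and Vrána [6] treated them as hyperedges of size three, and used one hyperedge for both connectivity and parity.

I borrow that idea from [6], which is the closest earlier work I know. The result below falls short of Bondy's conjecture and does not improve the exponent of [7]. It extends the two-tree criterion to sets containing arbitrarily many cubic vertices.

Graphs may have multiple edges but no loops. A *frame* in a graph $G$ is a subgraph $F$ that is a subdivision of a graph $F_0$, where $F_0$ has at least two vertices and has two edge-disjoint spanning trees. The vertices of $F_0$ are the *branch vertices*, and the paths replacing its edges are the *threads*. A *leg* at $v\in V(F)$ is a path in $G-E(F)$ from $v$ to another vertex of $F$, called its *foot*.

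**Theorem 1.1.** *Let $F$ be a frame in $G$, with its threads listed in any order $P_1,\dots,P_m$. Let $S$ be a set of interior vertices of threads, with pairwise edge-disjoint legs, one at each vertex of $S$. Suppose that the leg at each $v\in S\cap V(P_i)$ has its foot at a branch vertex or in the interior of some $P_j$ with $j>i$. Then $G$ has a closed trail through $S$ and all branch vertices.*

For example, subdivide a 4-edge-connected graph arbitrarily, and add a matching whose edges join interior vertices of different threads. Then some closed trail contains every branch vertex and an end of every added edge.

Section 2 develops an algebraic certificate for hypergraphs. Section 3 proves a slightly stronger form of Theorem 1.1, and Section 4 gives applications.

## 2. Useful lemmas

Let $H$ be a hypergraph on a set $V$ of $n$ vertices, with repeated edges allowed. Subsets of $V$ are viewed as vectors over $\mathbb F_2$, and $U$ denotes the space of even subsets. A *selection* chooses an even subset $y_e\subseteq e$ for each edge $e$.

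We work in the commutative ring
$$R=\mathbb F_2[p_v,q_v:v\in V]/(p_v^2,q_v^2:v\in V),$$
bigraded by the degrees in $p$ and in $q$. For $y\subseteq V$, put $p_y=\sum_{v\in y}p_v$ and $q_y=\sum_{v\in y}q_v$. Let $D$ be the derivation with $Dp_v=q_v$ and $Dq_v=0$. It is well defined because the characteristic is two.

For an edge $e$, let $A_e$ be the span of all elements $\omega$ and $D\omega$, where
$$\omega=p_{y_1}\cdots p_{y_k},\qquad k\ge0,$$
and the $y_i$ are even subsets of $e$. We call these elements the *generators* of $A_e$. Thus
$$A_{\{a,b\}}=\langle 1,\ p_a+p_b,\ q_a+q_b\rangle .$$
An edge of size one has $A_e=\langle1\rangle$ and may be discarded.

Let $A(H)$ be the span of all products of one generator from each edge. This is a bigraded subspace of the subalgebra generated by the $p_y,q_y$ with $y\in U$. That subalgebra is $\Lambda U\otimes\Lambda U$, so its part of bidegree $(n-1,n-1)$ has a unique nonzero element $\Omega_V$. We call $H$ *certified* if $\Omega_V\in A(H)$.

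**Lemma 2.1.** *A graph with two edge-disjoint spanning trees is certified.*

*Proof.* The edges of each tree form a basis of $U$. Choose $p_e$ on the first tree, $q_e$ on the second, and $1$ on all other edges. The product is $\Omega_V$. ∎

The next lemma is a leading-term argument of the kind familiar from the polynomial method.

**Lemma 2.2.** *If $H$ is certified, then for every $X\in U$ there is a selection such that $\sum_e y_e=X$ and the $y_e$ span $U$.*

*Proof.* Let $\mathbb F_2[U]$ be the group algebra, with basis $[y]$ for $y\in U$, and let $I$ be its augmentation ideal. The map $y\mapsto1+[y]\pmod{I^2}$ identifies $\Lambda U$ with the associated graded algebra. Moreover $I^n=0$, and $I^{n-1}$ is spanned by $\sum_{X\in U}[X]$.

We lift each generator to $\mathbb F_2[U]\otimes\Lambda U$. Given $\omega=p_{y_1}\cdots p_{y_k}$, write $y_J=\sum_{i\in J}y_i$ for $J\subseteq\{1,\dots,k\}$. Lift $\omega$ to
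$$\sum_J[y_J]\otimes1=\prod_i(1+[y_i])\otimes1,$$
and, for $k\ge1$, lift $D\omega$ to
$$\sum_J[y_J]\otimes y_J=\sum_i[y_i]\prod_{j\ne i}(1+[y_j])\otimes y_i .$$
These lie in $I^k\otimes\Lambda^0U$ and $I^{k-1}\otimes\Lambda^1U$, respectively. Modulo the next power of $I$, they equal $\omega$ and $D\omega$.

Since $H$ is certified, some product of generators equals $\Omega_V$. As $I^n=0$, the product of their lifts is exactly
$$\sum_{X\in U}[X]\otimes\theta,$$
where $\theta$ is the nonzero element of $\Lambda^{n-1}U$.

Now expand that product using the left-hand sides above. Each term has the form $[\sum_e y_e]\otimes\bigwedge_{e\in B}y_e$, for some selection and some set $B$ of edges. For every $X$, at least one term must equal $[X]\otimes\theta$. Its selection has both required properties. ∎

The main step is the following analogue of the Henneberg operation for graphs.

**Lemma 2.3.** *Suppose $v$ lies in exactly three edges of $H$, namely $\{v,a\}$, $\{v,b\}$ and $e$, where $v,a,b$ are distinct and $|e|\ge2$. Form $H'$ by deleting $v$ and replacing these edges with $\{a,b\}$ and $e'=e-v$. If $H'$ is certified, then so is $H$.*

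*Proof.* Let $\sigma$ be the automorphism of $R$ that fixes every $p_u$ and sends $q_u$ to $q_u+p_u$. For $\omega=p_{y_1}\cdots p_{y_k}$ we have
$$\sigma\omega=\omega,\qquad \sigma(D\omega)=D\omega+k\omega .$$
Hence $\sigma$ maps each space $A_f$ onto itself.

Let $N$ extract the coefficient of $p_vq_v$, as a polynomial in the other variables. Since $\sigma(p_vq_v)=p_vq_v$, the maps $N$ and $\sigma$ commute. Therefore
$$M=N\big(A_{\{v,a\}}A_{\{v,b\}}A_e\big)$$
is invariant under $\sigma$. We claim that
$$A_{\{a,b\}}A_{e'}\subseteq M.\tag{2.1}$$

Fix $c\in e'$, and let $\tau$ be a generator $\omega$ or $D\omega$ of $A_{e'}$. Define $\widehat\tau\in A_e$ to be, respectively,
$$(p_v+p_c)\omega\qquad\text{or}\qquad D\big((p_v+p_c)\omega\big)=(q_v+q_c)\omega+(p_v+p_c)D\omega .$$
In both cases $\widehat\tau$ is $p_v\tau$ plus terms free of $p_v$. It follows that
$$N\big((q_v+q_a)\widehat\tau\big)=\tau,\qquad N\big((q_v+q_a)(q_v+q_b)\widehat\tau\big)=(q_a+q_b)\tau .$$
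So $M$ contains $A_{e'}$ and $(q_a+q_b)A_{e'}$. Applying $\sigma$, it also contains $(q_a+q_b+p_a+p_b)A_{e'}$, and hence $(p_a+p_b)A_{e'}$. This proves (2.1).

No other edge contains $v$, so (2.1) gives $A(H')\subseteq N(A(H))$. Thus $\Omega_{V-v}=N(f)$ for some $f\in A(H)$. The component of $f$ in bidegree $(n-1,n-1)$ is then nonzero and belongs to $A(H)$. It must be $\Omega_V$. ∎

## 3. Ordered legs

Let $F$ be a frame, let $S$ be a set of interior vertices of its threads, and let $K$ consist of $S$ and the branch vertices. The vertices of $K$ divide the threads into paths, which we call *segments*. The *support* of a leg is its foot if the foot lies in $K$. Otherwise it is the pair of ends of the segment containing the foot.

**Theorem 3.1.** *Let $S=\{v_1,\dots,v_k\}$, and let $L_1,\dots,L_k$ be pairwise edge-disjoint legs at $v_1,\dots,v_k$. Suppose that, for each $i$, the support of $L_i$ avoids $\{v_1,\dots,v_i\}$. Then for every even $X\subseteq K$, the graph $G$ has a connected subgraph containing $K$ whose set of odd-degree vertices is $X$.*

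*Proof.* We define a hypergraph $H$ on $K$, together with a connected subgraph $Q_e$ of $G$ containing $e$ for each edge $e$.

- For each segment, $Q_e$ is the union of the segment and all legs with feet in its interior. The edge $e$ consists of the two ends of the segment and the vertices $v_i$ at which those legs start.
- For each leg $L_i$ with its foot in $K$, put $Q_e=L_i$, and let $e$ consist of its two ends.

The subgraphs $Q_e$ are pairwise edge-disjoint.

*Claim. $H$ is certified.*

We remove $v_1,\dots,v_k$ in turn by the operation of Lemma 2.3, discarding edges of size one. Consider the step for $v_i$.

Every leg whose support contains $v_i$ starts at a vertex already removed. So the edges of legs with foot $v_i$ have been discarded, and the two edges at $v_i$ along its thread have size two. (An edge formed by an earlier merger has size two by construction.) Their other ends are distinct because $F_0$ has no loops.

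Exactly one further edge contains $v_i$, namely the edge arising from $L_i$. It still contains the support of $L_i$, so it has size at least two. Thus the operation applies.

After the last step, $F_0$ remains. The claim follows from Lemmas 2.1 and 2.3.

Take a selection for $X$ as in Lemma 2.2. Since $Q_e$ is connected and $y_e$ is even, $Q_e$ has a subgraph $J_e$ whose set of odd-degree vertices is $y_e$. Let $J$ be the union of the $J_e$ and the vertex set $K$. The $J_e$ are edge-disjoint, so the set of odd-degree vertices of $J$ is $\sum_e y_e=X$.

Let $C$ be a component of $J$ meeting $K$. Each component of $J_e$ contains an even number of vertices of $y_e$, so $|V(C)\cap y_e|$ is even for every $e$. The $y_e$ span all even subsets of $K$. Hence $V(C)$ meets every pair of vertices of $K$ evenly, and so $K\subseteq V(C)$. Thus $C$ is the required subgraph. ∎

*Proof of Theorem 1.1.* List the vertices of $S$ on $P_1$ first, then those on $P_2$, and so on. The support of each leg consists of branch vertices and vertices of later threads. Theorem 3.1 with $X=\emptyset$ gives a connected even subgraph containing $K$, and we take an Euler tour of it. ∎

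## 4. Conclusion

When each vertex has several legs, a counting argument can supply the order.

**Corollary 4.1.** *With $F,S,K$ as in Section 3, suppose that each vertex of $S$ has at least two legs, that all these legs are edge-disjoint, and that their feet lie in the interiors of distinct segments. Then $G$ has a closed trail through $K$, unless some nonempty $S'\subseteq S$ has both of the following properties.*

*(a) Each vertex of $S'$ has exactly two legs.*

*(b) Each segment meeting $S'$ has exactly one end in $S'$ and contains the foot of a leg from $S'$.*

*Proof.* Let $S'\subseteq S$ be nonempty, and suppose the support of every leg from $S'$ meets $S'$. There are at least $2|S'|$ such legs. Their feet lie in distinct segments meeting $S'$, and there are at most $2|S'|$ such segments. Equality holds in both counts, which gives (a) and (b).

So, if no exceptional set exists, every nonempty $S'$ has a vertex with a leg whose support avoids $S'$. Removing such vertices one at a time gives the order needed in Theorem 3.1. ∎

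If $V(G)\setminus K$ is independent, then a closed trail through $K$ dominates every edge. When $G$ has at least three edges, its line graph is then Hamiltonian by the theorem of Harary and Nash-Williams [4].

For cubic graphs, the usual switching of transitions, which goes back to Kotzig, turns the trail into a cycle.

**Corollary 4.2.** *Let $G^*$ arise from a cubic graph $G$ by contracting disjoint induced cycles of length at most five. Suppose that a frame in $G^*$ and a set $S$ satisfy the hypotheses of Theorem 3.1. Then $G$ has a cycle that contains every uncontracted vertex of $K$ and meets every cycle contracted to a vertex of $K$.*

*Proof.* Take a connected even subgraph of $G^*$ containing $K$. It has degree two at each of its uncontracted vertices, and degree two or four at each of its contracted vertices.

Lift it to a 2-regular subgraph of $G$ by adding one arc, or two alternate arcs, of each contracted cycle that it visits. Choose the lift with fewest components. If it is disconnected, then two components use the two arcs of one contracted cycle. Replacing these arcs by the complementary pair merges the two components, a contradiction. ∎

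These results assume that a frame and suitable legs are given. I have not shown that connectivity alone provides them. In particular, the argument leaves open whether every set of pairwise 4-edge-connected vertices lies on a closed trail.
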